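\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\Pol}{\mathcal T}

\begin{document}

\title{A characterization of the weights for Bernstein's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 41A17, 42A05, 31A15.}}

\noindent{\bf Abstract}\quad We characterize the weights, and more generally the measures, for which Bernstein's inequality for trigonometric polynomials holds in weighted $L^p$, $0<p\le\infty$. This gives a complete answer to a question of Totik. For finite $p$ the class does not depend on $p$.

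\section{Introduction}

Let $\T=\R/2\pi\mathbb Z$, and let $\Pol_k$ be the space of complex trigonometric polynomials of degree at most $k$. We consider the norms and quasi-norms
$$\|f\|=\Big(\int_\T|f|^p\,d\mu\Big)^{1/p}\quad(0<p<\infty),\qquad \|f\|=\max_\T|f|w\quad(p=\infty).$$
Here $\mu\ne0$ is a finite positive Borel measure, and $w\not\equiv0$ is finite, nonnegative and upper semicontinuous. On continuous functions, the essential supremum norm with any bounded weight has the second form: replace the weight by its essential upper limit. The weighted Bernstein inequality states that, for some constant $B$,
\begin{equation}
\|T'\|\le Bk\|T\|\qquad\text{for all }k\ge1\text{ and }T\in\Pol_k. \tag{1.1}
\end{equation}

Mastroianni and Totik \cite{MT} proved (1.1) for doubling weights when $1\le p<\infty$, and for the smaller class $A^*$ when $p=\infty$. Erd\'elyi \cite{E} treated $0<p<1$. Totik asked under which condition on a general weight (1.1) holds; see \cite{BT}. Bondarenko and Tikhonov \cite{BT} gave a first answer. They proved (1.1) for a doubling weight multiplied by finitely many factors $\exp(-F(g(t)))$, with $g$ analytic and $F$ smooth and of power-like growth at $0$. Such factors have finitely many zeros. They also showed that (1.1) fails when the weight vanishes too fast at a point. There is a gap between these two conditions, and we know of no earlier condition on the weight that is both necessary and sufficient.

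We give such a condition for every $p$. One of its consequences resembles the idea used by Tang \cite{T} for pseudo-differential operators: keep the classical condition on the weight below a critical scale, and relax it by a growth factor above that scale. In \cite{T}, as in the treatment of doubling weights in \cite{MT}, the factor is a power and the decay of a kernel absorbs it. Here the critical scale is $1/n$, where $n$ is comparable to the degree, and the factor at radius $r$ is $e^{Cnr}$ (Proposition 2.1). Band-limited kernels cannot decay exponentially, so one more quantity has to be controlled, namely the half-Laplacian of the logarithm of a regularized weight.

We first fix the notation. Functions and measures on $\T$ are regarded as $2\pi$-periodic on $\R$. We write $z=x+iy$ and $I(x,r)=[x-r,x+r]$. For a closed interval $I$, put
$$m(I)=\mu(I)\quad(p<\infty),\qquad m(I)=\max_Iw\quad(p=\infty),$$
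and for integers $n\ge1$ put
$$m_n(x)=m(I(x,1/n)),\qquad V_n=-\log m_n .$$
The half-Laplacian is
$$\Lambda u(x)=\frac1\pi\int_0^\infty\frac{2u(x)-u(x+h)-u(x-h)}{h^2}\,dh,$$
so that $\Lambda e^{ijx}=|j|e^{ijx}$. The positive constants $C$ and $c$ may change at each occurrence. They never depend on the scale, the degree, the polynomial or the points under consideration.

We say that $m$ belongs to the class $\B$ if there is a constant $A$ such that, for every $n\ge1$, some real function $u_n\in C^2(\T)$ satisfies
\begin{enumerate}
\item[(B1)] $|u_n'|\le An$ and $|\Lambda u_n|\le An$;
\item[(B2)] $m_n\le Ae^{-u_n}$ everywhere;
\item[(B3)] $m_n\ge A^{-1}e^{-u_n}$ on the set $E_n=\{x:\ \Lambda u_n(x)\le n\}$.
\end{enumerate}
Thus $e^{-u_n}$ is a regular majorant of the local mass, and it may be much larger than that mass only where $\Lambda u_n>n$. Every doubling $m$ belongs to $\B$; see Section 2.

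Our main result is the following.

\begin{thm}
Let $0<p\le\infty$. Then (1.1) holds if and only if $m\in\B$.
\end{thm}

For a measure $\mu$, the definition of $\B$ does not involve $p$. Hence we have the following consequence.

\begin{cor}
If a measure $\mu$ satisfies (1.1) for one $p\in(0,\infty)$, then it satisfies (1.1) for every $p\in(0,\infty)$.
\end{cor}

There is also a test that needs no choice of $u_n$. Let $\nu_n$ be the equilibrium measure of the field $V_n$, that is, the unique probability measure on $\T$ that minimizes
$$\iint\log\frac1{|e^{ix}-e^{it}|}\,d\nu(x)\,d\nu(t)+\frac1n\int V_n\,d\nu .$$

\begin{thm}
Let $0<p\le\infty$. Then (1.1) holds if and only if
\begin{equation}
\sup_{n\ge1}\ \sup_{x\in\R}\ \Big|\int_\T\cot\frac{x+i/n-t}{2}\,d\nu_n(t)\Big|<\infty. \tag{1.2}
\end{equation}
\end{thm}

We make these criteria explicit for two families of weights $w=e^{-Q}$, with $d\mu=w\,dx$ when $p<\infty$. In the first family the zero set is arbitrary. Let $Z$ be a nonempty proper closed subset of $\T$, and let $d(x)=\operatorname{dist}(x,Z)$. The set $Z$ is \emph{porous} if, for some $\gamma\in(0,1]$, every $I(x,r)$ with $r\le1$ contains a point at which $d\ge\gamma r$.

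\begin{cor}
Let $0<p\le\infty$ and $\alpha>0$. Suppose that $Q=\infty$ on $Z$, that $Q\in C^2(\T\setminus Z)$, and that off $Z$
\begin{equation}
Q\ge cd^{-\alpha},\qquad |Q^{(j)}|\le Cd^{-\alpha-j}\quad(j=0,1,2). \tag{1.3}
\end{equation}
Then $w=e^{-Q}$ satisfies (1.1) if and only if $Z$ is porous.
\end{cor}

A negative power of the regularized distance to $Z$ satisfies (1.3). So (1.1) holds for a weight that vanishes to infinite order on the middle-thirds Cantor set, and it fails for the corresponding weight of $\{0\}\cup\{1/j:\ j\ge1\}$.

In the second family there is one zero, of arbitrary infinite order.

\begin{cor}
Let $0<p\le\infty$, and let $Q(t)=\int_{|t|}^\pi q$ for $|t|\le\pi$. Suppose that $q\ge0$, that $tq(t)$ is nonincreasing on $(0,\pi]$, and that $tq(t)\to\infty$ as $t\to0$. Then $w=e^{-Q}$ satisfies (1.1) if and only if
\begin{equation}
\limsup_{t\to0^+}\ \frac1{q(t)}\int_{1/q(t)}^{t/2}\frac{q(t-h)-q(t+h)}h\,dh<\infty. \tag{1.4}
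\end{equation}
\end{cor}

Condition (1.4) holds if $|q'(t)|\le Cq(t)/t$ near $0$. This covers $\exp(-|t|^{-\alpha})$ and $\exp(-\log^\beta(\pi/|t|))$ for $\beta>1$. It fails if $q(t)=2^j/t$ on each $(2^{-j}\pi,2^{1-j}\pi]$, as one sees at $t=2^{-j}\pi$. In that example $Q$ is convex on $(0,\pi)$, and near $0$ the functions $Q$ and $|Q'|$ are comparable to $1/|t|$ and $1/t^2$. Hence the orders of growth of $Q$ and $Q'$ do not decide (1.1).

We remark that several ideas in the proofs have predecessors. Equilibrium measures are a standard tool for polynomial inequalities with exponential weights \cite{LL,ST}, and Lemma 3.1 is related to the restricted range inequalities found there. For $p=2$, Baranov \cite{Ba} described the de Branges spaces on which differentiation is bounded in terms of their generating entire function. Lyubarskii and Seip \cite{LS} described weighted Paley--Wiener spaces by potentials with bounded density. The use of $L^2$ estimates for $\bar\partial$ to compare a Christoffel function with a subharmonic envelope is familiar from complex analysis; see \cite{Be}.

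Section 2 contains the properties of $\B$ that we need. We prove Theorem 1.1 in Section 3, Theorem 1.2 in Section 4, and Corollaries 1.2 and 1.3 in Section 5.

\section{Some properties of $\B$}

Let $P_yu$ be the Poisson integral of $u$ at height $y$. For $u\in C^2(\T)$,
\begin{equation}
\partial_xP_yu=P_yu',\qquad \partial_yP_yu=-P_y\Lambda u\qquad(y\ge0). \tag{2.1}
\end{equation}
We shall often use the following \emph{minimum principle}, which is clear from the definition of $\Lambda$. Let $g$ be continuous on $\R$, of at most logarithmic growth, and $C^2$ near a point $t$ where it has a global minimum. Then $\Lambda g(t)\le0$, with strict inequality unless $g$ is constant.

Let $\Lambda_n$ be defined like $\Lambda$, with the integral restricted to $h>1/n$. Fix a smooth $\eta\ge0$ with support in $[-1,1]$ and integral $1$, and put $\eta_n(x)=n\eta(nx)$.

\begin{lem}
Let $f$ be periodic and measurable, with $|f(x)-f(t)|\le A$ whenever $|x-t|\le1/n$. Then $g=f*\eta_n$ satisfies
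$$|g-f|\le A,\qquad |g'|\le CAn,\qquad |\Lambda g-\Lambda_nf|\le CAn .$$
\end{lem}

\begin{proof}
The first two bounds are immediate, and so is $|g''|\le CAn^2$. The latter gives $|\Lambda g-\Lambda_ng|\le CAn$, and the first bound gives $|\Lambda_n(g-f)|\le CAn$.
\end{proof}

If $m$ is doubling, then $|V_n(x)-V_n(t)|\le C\log(2+n|x-t|)$, and so $|\Lambda_nV_n|\le Cn$. By Lemma 2.1, $u_n=V_n*\eta_n$ satisfies (B1)--(B3).

For the rest of this section let $m\in\B$, and take $A\ge2$ to be an integer. The set $E_n$ is closed, and it is nonempty because it contains the minimum points of $u_n$. Put $\rho_n(x)=\operatorname{dist}(x,E_n)$. Note that $m$ is monotone and subadditive.

\begin{lem}
\begin{enumerate}
\item[(i)] If $N\ge An$, then $u_N\ge u_n-2\log A$.
\item[(ii)] If $x\in E_n$ and $N=Jn$ with $J$ an integer, then $u_N(x')\le u_n(x)+\log(A^2J)$ for some $x'\in I(x,1/n)$.
\end{enumerate}
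\end{lem}

\begin{proof}
(i) Let $t$ be a minimum point of $u_N-u_n$. Then $\Lambda u_N(t)\le\Lambda u_n(t)\le N$, so $t\in E_N$. Therefore
$$e^{-u_N(t)}\le Am_N(t)\le Am_n(t)\le A^2e^{-u_n(t)}.$$
(ii) Divide $I(x,1/n)$ into $J$ intervals of radius $1/N$. The center $x'$ of one of them satisfies $m_N(x')\ge m_n(x)/J$. Now use (B2) for $N$ and (B3) for $n$.
\end{proof}

\begin{lem}
Let $\lambda>0$, $L\ge1$ and $\kappa=\sqrt{1+L^{-2}}$. Suppose that $D\in C^2(\T)$ satisfies $D\ge0$ and $|D'|\le L\lambda$, and that $\Lambda D\ge\lambda$ on $(x-\rho,x+\rho)$. Then
$$\kappa\rho\le|t-x|+2LD(t)/\lambda\qquad\text{for all }t\in\R.$$
\end{lem}

\begin{proof}
Take $x=0$ and $\rho>0$, and let $b(t)=\sqrt{(\rho^2-t^2)_+}$. The bounded harmonic extension of $b$ to $y>0$ is $\operatorname{Re}\sqrt{\rho^2-z^2}-y$, so $\Lambda b=1$ on $(-\rho,\rho)$. If $D-\lambda b$ took a negative value, it would attain its minimum in $(-\rho,\rho)$, contrary to the minimum principle. Thus $D\ge\lambda b$.

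For $|t|\le\rho/\kappa$ this gives $D(t)\ge\lambda\rho/(L\kappa)\ge\lambda\kappa\rho/(2L)$. For $|t|\ge\rho/\kappa$ the bound on $D'$ gives
$$D(t)\ge\frac{\lambda\rho}{L\kappa}-L\lambda\Big(|t|-\frac\rho\kappa\Big)=L\lambda(\kappa\rho-|t|).$$
The assertion follows in both cases.
\end{proof}

Since $\kappa>1$, the gaps of $E_n$ shrink geometrically as $n$ grows.

\begin{lem}
Let $K=2A$ and $\kappa=\sqrt{1+(4A)^{-2}}$.
\begin{enumerate}
\item[(i)] If $N\ge Kn$, then for all $x$ and $t$,
$$\kappa\rho_N(x)\le|t-x|+\frac{16A}N\big(u_N(t)-u_n(t)+2\log A\big).$$
\item[(ii)] There is $C_1=C_1(A)$ such that $\rho_{K^jn}(x)\le\kappa^{-j}(\rho_n(x)+C_1/n)$ for all $x$ and all $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $D=u_N-u_n+2\log A$ is nonnegative by Lemma 2.2. It satisfies $|D'|\le2AN$, and $\Lambda D\ge N/2$ off $E_N$. Apply Lemma 2.3 with $\lambda=N/2$ and $L=4A$.

(ii) Let $N=Kn$, and let $\xi$ be a point of $E_n$ nearest to $x$. By Lemma 2.2(ii) and (B1), there is $t\in I(\xi,1/n)$ with $u_N(t)\le u_n(t)+C$. Then (i) gives $\rho_{Kn}(x)\le\kappa^{-1}\rho_n(x)+C/n$. Since $K>\kappa$, for large $C_1$ we obtain
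$$\rho_{Kn}(x)+\frac{C_1}{Kn}\le\kappa^{-1}\Big(\rho_n(x)+\frac{C_1}n\Big).$$
It remains to iterate.
\end{proof}

We deduce a doubling property with a growth factor, valid around the points of $E_n$.

\begin{prop}
For each $\delta\in(0,1)$ there is $C_\delta=C(A,\delta)$ such that
$$m(I(t,\delta r))\ge e^{-C_\delta nr}e^{-u_n(x)}$$
whenever $x\in E_n$, $r\ge1/n$ and $|t-x|\le r$.
\end{prop}

\begin{proof}
Choose $j$ with $\kappa^{-j}(1+C_1)\le\delta/2$ and $K^{-j}\le\delta/2$, and put $N=K^jn$. By Lemma 2.4(ii) there is $\xi\in E_N$ with $|\xi-t|\le\delta r/2$. Hence
$$m(I(t,\delta r))\ge m_N(\xi)\ge A^{-1}e^{-u_N(\xi)}.$$
The point $x'$ of Lemma 2.2(ii) satisfies $|\xi-x'|\le3r$. Therefore
$$u_N(\xi)\le u_n(x)+\log(A^2K^j)+3AK^jnr.$$
Since $nr\ge1$, the proposition follows.
\end{proof}

\section{The proof of Theorem 1.1}

To treat all exponents together, put $s=p$ and $\N(g)=\int_\T g\,d\mu$ if $p<\infty$. Put $s=1$ and $\N(g)=\sup gw$ if $p=\infty$. On nonnegative functions $\N$ is monotone, homogeneous and subadditive, and $\|T\|^s=\N(|T|^s)$. For $T\in\Pol_k$ and real $x$, let
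$$T_n^*(x)=\max\{|T(x+h)|:\ h\in\C,\ |h|\le2/n\}.$$

We begin with the regular weight $e^{-u}$.

\begin{lem}
Let $u\in C^2(\T)$ satisfy (B1), and let $E=\{\Lambda u\le n\}$. Let $0\ne T\in\Pol_k$ with $2sk\le n$, and put $F=|T|^se^{-u}$. If $p<\infty$, then
$$\int_\T(T_n^*)^se^{-u}\le C\int_\T F\qquad\text{and}\qquad\int_\T F\le(2A+2)\int_EF .$$
If $p=\infty$, then $\max T_n^*e^{-u}\le C\max F$, and $F$ attains its maximum on $E$. Here $C=C(A,p)$.
\end{lem}

\begin{proof}
Let $p<\infty$. If $H$ is an algebraic polynomial with $|H(e^{ix})|=|T(x)|$ on $\R$, then $|H(e^{iz})|^se^{-P_yu(x)}$ is a subharmonic function of $e^{iz}$ in the unit disc. Hence
\begin{equation}
\int_\T|H(e^{ix-y})|^se^{-P_yu(x)}\,dx\le\int_\T F\qquad(y\ge0). \tag{3.1}
\end{equation}
First take $H(e^{iz})=e^{ikz}T(z)$, and then do the same with $\overline{T(\bar z)}$ in place of $T$. By (2.1), $|P_yu-u|\le Any$. So
$$\int_\T|T(x+iy)|^se^{-u(x)}\,dx\le C\int_\T F\qquad(|y|\le4/n).$$
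By subharmonicity, $T_n^*(x)^s$ is at most $C$ times the mean of $|T|^s$ over the disc of radius $4/n$ about $x$. Since $|u'|\le An$, the first inequality follows.

Next, in the first choice of $H$ replace each factor $\zeta-a$ with $|a|<1$ by $1-\bar a\zeta$. The new $H$ has the same modulus on the circle, degree at most $2k$, and no zeros in the open disc. For $|\zeta|=1\le|a|$ and $0\le r\le1$ we have
$$|r\zeta-a|^2-r|\zeta-a|^2=(1-r)(|a|^2-r)\ge0 .$$
Thus $|H(e^{ix-y})|\ge e^{-ky}|T(x)|$, and (3.1) gives
$$e^{-sky}\int_\T|T|^se^{-P_yu}\le\int_\T F .$$
There is equality at $y=0$. Differentiating there, we get $\int_\T F\,(\Lambda u-sk)\le0$. Hence
$$\frac n2\int_{\T\setminus E}F\le\Big(A+\frac12\Big)n\int_EF,$$
which is the second inequality.

If $p=\infty$, then (3.1) holds with maxima in place of integrals. The first choice of $H$ gives the bound for $T^*_n$. At a maximum point $x_0$ of $F$, the second choice gives $-ky-P_yu(x_0)\le-u(x_0)$. Hence $\Lambda u(x_0)\le k\le n$.
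\end{proof}

The next lemma produces polynomials that peak at a given point. It is essential that the degree does not depend on $L$.

\begin{lem}
Let $N\ge1$ and $M\ge5$ be integers, and let $a>0$. Let $v$ be a $2\pi$-periodic subharmonic function on $\C$ with Lipschitz constant at most $LN$, such that $v-aN|y|$ is bounded above. Let $z_0=x_0+iy_0$ with $y_0\ge0$. Then there is a trigonometric polynomial $T$ of degree at most $(a+2M+1)N$ such that $T(z_0)=e^{v(z_0)}$ and
$$|T(x)|\le C(L,M)\,e^{v(x)-Ny_0}(1+N|x-x_0|)^{3-M}\qquad(|x-x_0|\le\pi).$$
\end{lem}

\begin{proof}
We use H\"ormander's theorem \cite[Theorem 4.4.2]{H}: if $\varphi$ is subharmonic on $\C$ and $\int|f|^2e^{-\varphi}<\infty$, then $\bar\partial g=f$ has a solution with
$$\int|g|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int|f|^2e^{-\varphi}.$$
Let $\varphi(\zeta)=2v(z_0+\zeta/N)-2v(z_0)$, which has Lipschitz constant at most $2L$. Let $\chi$ be smooth, supported in the unit disc and equal to $1$ near $0$, and take $f=\bar\partial\chi/\zeta$. Then $F=\chi-\zeta g$ is entire, $F(0)=1$, and $\int|F|^2e^{-\varphi}(1+|\zeta|^2)^{-3}\le C$. The mean value inequality on unit discs gives
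$$|F(\zeta)|\le Ce^{\varphi(\zeta)/2}(1+|\zeta|)^3.$$
With $\zeta=N(z-z_0)$, put
$$G(z)=e^{v(z_0)}F(\zeta)\Big(\frac{\sin\zeta}\zeta\Big)^Me^{-i(M+1)\zeta},\qquad T(z)=\sum_{l\in\mathbb Z}G(z+2\pi l).$$
We have
$$|G(z)|\le Ce^{v(z)}(1+N|z-z_0|)^{3-M}e^{MN|y-y_0|+(M+1)N(y-y_0)}.$$
So the series converges locally uniformly to an entire periodic function that is $O(e^{(a+2M+1)N|y|})$. Such a function is a trigonometric polynomial of the stated degree. At $z=z_0$ all terms with $l\ne0$ vanish, because $N$ is an integer. For $y=0$ the last exponential factor is $e^{-Ny_0}$, and summation over $l$ gives the required bound.
\end{proof}

\noindent{\bf Proof of Theorem 1.1.}\quad \emph{Sufficiency.} Let $m\in\B$ and $0\ne T\in\Pol_k$. Put $n=\lceil2sk\rceil$, $u=u_n$ and $F=|T|^se^{-u}$. By Cauchy's estimate,
\begin{equation}
|T'(t)|\le nT_n^*(x)\qquad(|t-x|\le1/n). \tag{3.2}
\end{equation}
By Proposition 2.1 with $r=1/n$, for each $\delta\in(0,1)$ we have
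\begin{equation}
m(I(x,\delta/n))\ge e^{-C_\delta}e^{-u(x)}\qquad(x\in E_n). \tag{3.3}
\end{equation}

Case 1: $p<\infty$. Average the $p$-th power of (3.2) over $x\in I(t,1/n)$ and integrate in $d\mu(t)$. By (B2) and Lemma 3.1,
$$\|T'\|^p\le Cn^{p+1}\int_\T(T_n^*)^pm_n\le Cn^{p+1}\int_\T F .$$
For $t\in I(x,\delta/n)$, (3.2) gives $|T(x)|^p\le C|T(t)|^p+C\delta^pT_n^*(x)^p$. For $x\in E_n$, average this in $t$ with respect to $\mu$ and use (3.3):
$$F(x)\le Ce^{C_\delta}\int_{I(x,\delta/n)}|T|^p\,d\mu+C\delta^pT_n^*(x)^pe^{-u(x)} .$$
Integrating over $E_n$ and using both inequalities of Lemma 3.1, we find
$$\int_\T F\le Ce^{C_\delta}n^{-1}\|T\|^p+C\delta^p\int_\T F,$$
where $C$ does not depend on $\delta$. Fix $\delta$ with $C\delta^p\le1/2$. Then $n\int_\T F\le C\|T\|^p$, and (1.1) follows.

Case 2: $p=\infty$. By (3.2), (B2) and Lemma 3.1, $\|T'\|\le Cn\max F$. Let $x\in E_n$ be a maximum point of $F$. By (3.3) there is $t\in I(x,\delta/n)$ with $w(t)\ge e^{-C_\delta}e^{-u(x)}$. Hence
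$$\max F\le|T(t)|e^{-u(x)}+\delta T_n^*(x)e^{-u(x)}\le e^{C_\delta}\|T\|+C\delta\max F,$$
and we conclude as before.

\medskip
\emph{Necessity.} Assume (1.1). Fix an integer $M\ge5$ with $s(M-3)\ge3$ and an integer $J\ge1/s+2M+1$. Let $N\ge1$ be an integer and put $k=JN$. All constants below depend only on $B$ and $p$.

Step 1: the Christoffel function. If $\|T\|=0$, then all derivatives of $T$ have norm zero by (1.1). They then vanish at a common point, so $T=0$. Hence
$$\phi(z)=\log\max\{|T(z)|^s:\ T\in\Pol_k,\ \|T\|\le1\}$$
is finite. It is periodic and even in $y$. Testing with $e^{\pm ikz}$ shows that $\phi-sk|y|$ is bounded below.

For $T\in\Pol_k$, Taylor's formula gives $T_k^*\le\sum_j(2/k)^j|T^{(j)}|/j!$. We apply (1.1) to each term, using the triangle inequality for $\|\cdot\|$ if $p\ge1$ and for $\|\cdot\|^p$ if $p<1$. This gives a constant $L\ge1$ with $\|T_k^*\|^s\le e^L\|T\|^s$. Now $|T(t+h)|\le T^*_k(t)$ for $|h|\le2/k$, and $T(\cdot+h)\in\Pol_k$. It follows that
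\begin{equation}
|\phi(z+h)-\phi(z)|\le L\quad(|h|\le2/k),\qquad m_k(x)e^{\phi(x)}\le e^L\quad(x\in\R). \tag{3.4}
\end{equation}
Consequently $\psi(z)=\inf_{z'}(\phi(z')+Lk|z-z'|)$ is $Lk$-Lipschitz, and $\phi-L\le\psi\le\phi$.

Step 2: an envelope of slower growth. Let $U$ be the supremum of all periodic subharmonic functions $v\le\psi$ on $\C$ for which $v-N|y|$ is bounded above. Since $sk\ge N$, this family contains $N|y|$ minus a constant. By the maximum principle, all its members are at most $\max_\R\psi+N|y|$. So $U-N|y|$ is bounded.

The family is preserved by conjugation of the variable and by the maps $v\mapsto v(\cdot+h)-Lk|h|$, $h\in\C$. Hence $U$ is even in $y$ and $Lk$-Lipschitz. Being a continuous supremum of subharmonic functions, it is subharmonic. Poisson modification in a small disc and its periodic translates shows that $U$ is harmonic outside the closed set $\Gamma=\{U=\psi\}$.

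We claim that there is a constant $R\ge1$ such that every $z_0=x_0+iy_0\in\Gamma$ satisfies
\begin{equation}
|y_0|\le R/N,\qquad m(I(x_0,R/N))\ge R^{-1}e^{-U(z_0)} . \tag{3.5}
\end{equation}
We may assume that $y_0\ge0$. Apply Lemma 3.2 to $v=U/s$ with $a=1/s$. By the choice of $J$, the resulting polynomial $T$ belongs to $\Pol_k$. Therefore
$$e^{U(z_0)}=|T(z_0)|^s\le e^{\phi(z_0)}\|T\|^s\le e^{U(z_0)+L}\|T\|^s .$$
Cover $I(x_0,\pi)$ by the intervals $I(x_j,1/k)$, where $x_j=x_0+j/k$ and $|j|\le\pi k$. Put $a_j=m_k(x_j)e^{U(x_j)}$, so that $a_j\le e^L$ by (3.4). The bound in Lemma 3.2 yields
$$e^{-L}\le\|T\|^s\le Ce^{-sNy_0}\sum_ja_j(1+|j|)^{-3}.$$
Since the $a_j$ are bounded, this forces $Ny_0\le C$, and $a_j\ge c$ for some $|j|\le C$. For this $j$ we have $|U(x_j)-U(z_0)|\le C$, which proves (3.5).

Step 3: the function $u_n$. Given $n$, take $N=R'n$, where $R'\ge8R$ is a large integer constant. Put $h=2R/N$ and $u_n(x)=U(x+ih)$. By (3.5), $U-Ny$ is harmonic and bounded in $y>R/N$. Hence $u_n$ is smooth and
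$$\Lambda u_n=N-\partial_yU(\cdot+ih).$$
As $U$ is $Lk$-Lipschitz, (B1) holds. By (3.4), $m_k\le e^Le^{-U}\le Ce^{-u_n}$ on $\R$. Covering $I(x,1/n)$ by $JR'$ intervals of radius $1/k$ gives (B2).

Suppose that the open disc of radius $1/(2n)$ about a real point $x$ misses $\Gamma$. In this disc $\partial_yU$ is harmonic and bounded by $Lk$, and it vanishes at $x$ by symmetry. Since $h\le1/(4n)$, the interior gradient estimate gives
$$|\partial_yU(x+ih)|\le CLk\,nh=2CLJRn\le N/2,$$
provided that $R'$ is large. Then $\Lambda u_n(x)\ge N/2>n$. So for every $x\in E_n$ there is $z_0\in\Gamma$ with $|z_0-x|<1/(2n)$. Then $I(x_0,R/N)\subset I(x,1/n)$ and $|U(z_0)-u_n(x)|\le C$, and (3.5) gives (B3). Thus $m\in\B$. \qed

\section{The proof of Theorem 1.2}

We first recall some potential theory. A property holds q.e.\ if it holds outside a set of logarithmic capacity zero. Such a set has Lebesgue measure zero in $\R$.

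The field $V_n$ is lower semicontinuous, bounded below, and finite on an interval. By \cite[Theorem I.1.3]{ST}, the measure $\nu_n$ exists, is unique and has finite energy. Moreover, for a suitable constant $c_n$, the function
$$U_n(z)=c_n+2n\int_\T\log\Big|2\sin\frac{z-t}2\Big|\,d\nu_n(t)$$
satisfies
\begin{equation}
U_n\le V_n\ \text{ q.e.\ on }\R,\qquad U_n\ge V_n\ \text{ on }\operatorname{supp}\nu_n. \tag{4.1}
\end{equation}
The function $U_n$ is subharmonic, periodic and even in $y$. For $y>0$,
\begin{equation}
U_n(x+iy)=P_yU_n(x)+ny,\qquad \partial_yU_n(x+iy)=2n\int_\R\frac{y\,d\nu_n(t)}{(x-t)^2+y^2}. \tag{4.2}
\end{equation}
Also $\partial_xU_n-i\partial_yU_n=n\int_\T\cot\frac{z-t}2\,d\nu_n(t)$. Hence (1.2) says that $|\nabla U_n(x+i/n)|\le Cn$. For $n$ in a bounded range this is trivially true.

We need two further facts.
\begin{enumerate}
\item[(a)] \emph{Principle of domination} \cite[Theorem II.3.2]{ST}. Let $\nu$ and $\nu'$ be compactly supported probability measures in $\C$, with $\nu$ of finite energy. If
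$$\int\log|\zeta-\tau|\,d\nu'(\tau)\le\int\log|\zeta-\tau|\,d\nu(\tau)+b$$
for $\nu$-almost every $\zeta$, where $b\in\R$, then this holds for every $\zeta$.
\item[(b)] \emph{Extended maximum principle} \cite[Theorem 3.6.9]{R}. Let a subharmonic function be bounded above on a domain whose boundary has positive capacity. If its upper limit is at most $b$ at q.e.\ boundary point, then it is at most $b$.
\end{enumerate}

\begin{lem}
Fix $n$. Suppose that $u\in C^2(\T)$ satisfies (B1) and (B2), and that $U_n\le u+A$ a.e.\ on $\R$. Then $|\nabla U_n(x+i/n)|\le C(A)n$ for all $x$.
\end{lem}

\begin{proof}
By (2.1), $\Phi(z)=P_{|y|}u(x)+n|y|$ is $Cn$-Lipschitz. By (4.2), $U_n\le\Phi+A$ off $\R$, and hence everywhere by the mean value inequality. Let $h\in\C$ with $|h|\le1/n$. For $t\in\operatorname{supp}\nu_n$, (B2) and (4.1) give
$$U_n(t+h)\le u(t)+C\le V_n(t)+C\le U_n(t)+C .$$
In the variable $\zeta=e^{iz}$, the difference $U_n(z+h)-U_n(z)$ is, up to a constant, $2n$ times the difference of the two integrals in (a). Here $\nu$ and $\nu'$ are the images of $\nu_n$ under $t\mapsto e^{it}$ and $t\mapsto e^{i(t-h)}$. Therefore $U_n(z+h)\le U_n(z)+C$ for all $z$.

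The same holds with $-h$. So $U_n$ has bounded oscillation on the disc of radius $1/n$ about $x+i/n$. It is harmonic there, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem 1.2.}\quad By Theorem 1.1, it suffices to show that (1.2) is equivalent to $m\in\B$.

Suppose that $m\in\B$, and let $\Phi(z)=P_{|y|}u_n(x)+n|y|$. The distributional Laplacian of $\Phi$ is the measure $2(n-\Lambda u_n)\,dx$ on $\R$. Hence $U_n-\Phi$ is subharmonic off $E_n$. It is also upper semicontinuous and bounded above. By (4.1) and (B3), it is at most $\log A$ q.e.\ on $E_n$. The set $E_n$ contains a neighborhood of a minimum point of $u_n$, so it has positive capacity. Applying (b) in the variable $e^{iz}$, we obtain $U_n\le u_n+\log A$ a.e.\ on $\R$. Lemma 4.1 now gives (1.2).

Conversely, suppose that $|\nabla U_N(x+i/N)|\le LN$ for all $N$ and $x$, where $L\ge1$. Given $n$, put $N=Rn$, where $R\ge3$ is a large integer depending on $L$. Define $u_n(x)=U_N(x+i/N)$. By (4.2),
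$$\Lambda u_n=N-\partial_yU_N(\cdot+i/N),$$
so (B1) holds. The second formula in (4.2), with $y=1/N$, also shows that
\begin{equation}
\nu_N(I(x,1/N))\le L/N\qquad(x\in\R). \tag{4.3}
\end{equation}

Let $I$ be an interval of length $1/N$. By (4.2) and (4.3), $\int_I\partial_yU_N(x+iy)\,dx\le CL$ for $0<y\le1/N$. Integrating in $y$, we get $\int_I(u_n-U_N)\le CL/N$. By (4.1), some $t\in I$ therefore satisfies $u_n(t)\le V_N(t)+CL$. Since $I\subset I(t,1/N)$, we have $m(I)\le Ce^{-u_n(t)}$. Covering $I(x,1/n)$ by $2R$ such intervals gives (B2).

If $I(x,(R-1)/N)$ misses $\operatorname{supp}\nu_N$, then (4.2) and (4.3) give $\partial_yU_N(x+i/N)\le CLN/R\le N/2$ for large $R$. In that case $x\notin E_n$. So for $x\in E_n$ there is $t\in\operatorname{supp}\nu_N$ with $I(t,1/N)\subset I(x,1/n)$. Then
$$V_n(x)\le V_N(t)\le U_N(t)\le u_n(t)\le u_n(x)+LR,$$
which is (B3). \qed

\section{The proofs of Corollaries 1.2 and 1.3}

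In this section $w=e^{-Q}$ is continuous and $Q\ge0$. Let $Q_n^-(x)$ and $Q_n^+(x)$ be the minimum and the maximum of $Q$ on $I(x,1/n)$. Put $\ell_n=\log(n/2)$ if $p<\infty$, and $\ell_n=0$ if $p=\infty$. Then
\begin{equation}
Q_n^-\le V_n-\ell_n\le Q_n^+ . \tag{5.1}
\end{equation}
The following lemma will give the sufficiency in both corollaries.

\begin{lem}
Suppose that there are constants $A,\gamma>0$ with the following property. For every large $n$ there are $v\in C^2(\T)$, $b>0$, $H\in\R$ and a periodic measurable set $S$ such that
\begin{enumerate}
\item[(i)] $v$ satisfies (B1), and $v\le Q+A$;
\item[(ii)] $|S\cap I(x,b)|\ge\gamma b$ for all $x$, and $Q_n^+\le H$ on $S$;
\item[(iii)] $v\ge\min(Q_n^+,\ H+2\pi nb/\gamma)-A$.
\end{enumerate}
Then (1.1) holds.
\end{lem}

\begin{proof}
Let $W=U_n-\ell_n$ and $M=\sup_\R W$. By (4.1) and (5.1), $W\le Q_n^+$ a.e. The Poisson kernel at height $b$ is at least $1/(2\pi b)$ on $[-b,b]$. If $M>H$, then (4.2) and (ii) give
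$$W(x)\le P_bW(x)+nb\le M-\frac\gamma{2\pi}(M-H)+nb .$$
Taking the supremum, we see that $M\le H+2\pi nb/\gamma$. So $W\le v+A$ a.e.\ by (iii). By (i) and (5.1), $v+\ell_n$ satisfies (B1) and (B2) with a larger constant. Apply Lemma 4.1 and Theorem 1.2.
\end{proof}

For the necessity, assume (1.1). Then $m\in\B$, and we put $v_n=u_n-\ell_n$. By (5.1),
\begin{equation}
v_n\le Q_n^++\log A\ \text{ on }\R,\qquad v_n\ge Q_n^--\log A\ \text{ on }E_n. \tag{5.2}
\end{equation}
Proposition 2.1 gives, with a new constant $C_\delta$,
\begin{equation}
\min_{I(t,\delta r)}Q\le v_n(x)+C_\delta nr\qquad(x\in E_n,\ r\ge1/n,\ |t-x|\le r). \tag{5.3}
\end{equation}
Lemma 2.4(i) with $x=t$ gives
\begin{equation}
\rho_N(t)\le\frac CN\Big(v_N(t)-v_n(t)+\log\frac Nn+2\log A\Big)\qquad(N\ge2An). \tag{5.4}
\end{equation}

\medskip
\noindent{\bf Proof of Corollary 1.2.}\quad Let $n$ be large and put $b=n^{-1/(1+\alpha)}$. Then $nb=b^{-\alpha}$ is large.

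Suppose that $Z$ is porous with constant $\gamma$. The set $S=\{d\ge\gamma b/2\}$ satisfies $|S\cap I(x,b)|\ge\gamma b/2$ for all $x$, and $Q_n^+\le H=Cb^{-\alpha}$ on $S$. Choose a constant $C_2$ with $H+4\pi nb/\gamma\le C_2b^{-\alpha}$. Let $\chi$ be smooth and nondecreasing, with $\chi(t)\le t$, with $\chi(t)=t$ on $[0,C_2]$, and constant on $[C_2+1,\infty]$. Put
$$v=b^{-\alpha}\chi(b^\alpha Q).$$
Then $v\le Q$, and $v$ is locally constant outside a set $\{d\ge cb\}$. By (1.3), $|v^{(j)}|\le Cb^{-\alpha-j}$ for $j=0,1,2$. Splitting the integral for $\Lambda v$ at $h=b$, we get $|v'|+|\Lambda v|\le Cn$.

Where $Q\ge C_2b^{-\alpha}$, we have $v\ge C_2b^{-\alpha}$. At every other point $d\ge cb$, so $Q_n^+\le Q+C=v+C$. Thus Lemma 5.1 applies, with $\gamma/2$ in place of $\gamma$.

Conversely, assume (1.1). We claim that for large $n$,
\begin{equation}
d\ge cb\quad\text{on }E_n. \tag{5.5}
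\end{equation}
Let $x\in E_n$, and let $t$ minimize $Q$ on $I(x,1/n)$. Put $r=d(t)$, which is positive by (5.2). Put $N=\lfloor\varepsilon r^{-1-\alpha}\rfloor$, where $\varepsilon\in(0,1)$ is a constant chosen below. If $N<2An$, then $r\ge cb$, and (5.5) holds at $x$ because $1/n=o(b)$.

Suppose instead that $N\ge2An$. Then $r\to0$ and $Nr\to\infty$ as $n\to\infty$, uniformly in $x$. By (5.2), (B1) and (1.3),
$$v_n(t)\ge Q(t)-C,\qquad v_N(t)\le Q(t)+C/\varepsilon.$$
Hence (5.4) gives $\rho_N(t)\le C(1/\varepsilon+\log N)/N\le r/4$ for large $n$. Take $\xi\in E_N$ with $|\xi-t|\le r/4$. By (5.2), $v_N(\xi)\le Cr^{-\alpha}$. Now apply (5.3) at the scale $N$, with radius $2r$, to $\xi$ and a point of $Z$ nearest to $t$:
$$c(2\delta r)^{-\alpha}\le(C+2C_\delta\varepsilon)r^{-\alpha}.$$
Here $c$ and $C$ do not depend on $\delta$ or $\varepsilon$. This is false if we choose first $\delta$ and then $\varepsilon$ small enough. So the second case does not occur, and (5.5) is proved.

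The minimum of $v_n$ is attained on $E_n$, so $D=v_n+\log A\ge0$ by (5.2). By (5.2) and (5.5), $D\le Cb^{-\alpha}$ on $E_n$. Given $x$, apply Lemma 2.3 with $\lambda=n$, $L=A$, $\rho=\rho_n(x)$ and $t$ a point of $E_n$ nearest to $x$. This gives $\rho_n(x)\le Cb^{-\alpha}/n=Cb$. Thus every interval of radius $Cb$ contains a point at which $d\ge cb$.This holds for all large $n$, and consecutive values of $b$ have ratio at most $2$. So the porosity condition holds for all small radii. Passing to subintervals, it holds for all $r\le1$ with a smaller constant. \qed

\medskip
\noindent{\bf Proof of Corollary 1.3.}\quad Note that $q$ is nonincreasing.

Suppose that (1.4) holds. Keeping only $t/4\le h\le t/2$ in the integral, we get $q(3t/4)\le Cq(t)$ for small $t$. So there is $t_0\in(0,1]$ such that, for $t\le t_0$, the quotient in (1.4) is bounded, $tq(t)\ge4$, and $q(t/2)\le Cq(t)$. For large $n$ we can therefore choose $b$ with $8\pi n\le q(b)\le Cn$. Then $b\to0$ and $nb\to\infty$.

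Let $\chi(t)=\min(1,(4t-1)_+)$, and define an even periodic function $f$ by
$$f(t)=\int_{|t|}^\pi q(\tau)\chi(\tau/b)\,d\tau\qquad(|t|\le\pi).$$
Then $f\le Q$, with equality for $b/2\le|t|\le\pi$, and $f\ge Q(b/2)$ for $|t|\le b/2$. Since $tq(t)$ is nonincreasing,
\begin{equation}
|f'(t)|\le Cn\min(1,b/|t|)\qquad(|t|\le\pi). \tag{5.6}
\end{equation}

We show that $|\Lambda_nf|\le Cn$. The part $h>1$ of the integral is $O(n)$ by (5.6). After an integration by parts, it suffices to prove
\begin{equation}
\int_{1/n}^1\frac{|f'(t-h)-f'(t+h)|}h\,dh\le Cn\qquad(0\le t\le\pi). \tag{5.7}
\end{equation}
If $t\le b/8$, the integrand vanishes for $h<b/8$ and is at most $Cnb/h^2$ elsewhere. If $t\ge t_0$, the range $h\le t_0/2$ contributes $O(\log n)$ and the rest contributes $O(n)$.

Let $b/8\le t\le t_0$, so that $q(t)\le Cn$. The range $h\ge t/2$ contributes $O(n)$ by (5.6). For $h\le t/2$, the numerator in (5.7) is at most
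$$q(t-h)-q(t+h)+Cq(t)h/b,$$
and the last term is needed only if $t<b$. That term contributes $O(n)$. The difference $q(t-h)-q(t+h)$ contributes at most $Cq(t)$ for $h\ge1/q(t)$, by (1.4). It contributes at most $Cq(t)\log^+(n/q(t))\le Cn$ for $h\le1/q(t)$. This proves (5.7).

By Lemma 2.1, $v=f*\eta_n$ satisfies (B1) and $|v-f|\le C$. Let $S$ be the periodic set given by $b\le|t|\le\pi$, so that $|S\cap I(x,2b)|\ge2b$ for all $x$. For $b/2\le|t|\le\pi$ we have $Q_n^+(t)\le Q(t)+C$. In particular $Q_n^+\le H=Q(b)+C$ on $S$. Finally,
$$Q(b)+4\pi nb\le Q(b)+\tfrac12bq(b)\le Q(b/2).$$
Thus Lemma 5.1 applies with radius $2b$ and $\gamma=1$, and (1.1) follows.

Conversely, assume (1.1). For $0<t\le\pi$ put
$$g_t(x)=Q(t)-tq(t)\log\frac{x^2+t^2}{2t^2}\qquad(x\in\R).$$
Since $tq(t)$ is nonincreasing, $Q(x)\ge Q(t)-tq(t)\log(x/t)\ge g_t(x)$ for $0<x\le\pi$. As $g_t$ is even and nonincreasing in $|x|$, we have $g_t\le Q$ on $\R$. Moreover,
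$$g_t(t)=Q(t),\qquad |g_t'|\le q(t),\qquad \Lambda g_t(x)=\frac{2t^2q(t)}{x^2+t^2}\le2q(t).$$
Let $n\ge2q(t)$. The function $v_n-g_t$ has a global minimum, and by the minimum principle it is attained at a point of $E_n$. At that point, (5.2) gives $v_n\ge g_t-1-\log A$. Therefore
\begin{equation}
v_n\ge g_t-C\ \text{ on }\R\qquad\text{whenever }n\ge2q(t). \tag{5.8}
\end{equation}

We next show that $q(t/2)\le Cq(t)$ for small $t$. Put $n=\lceil2q(t)\rceil$, $N=2An$ and $t'=t+1/n$. By (5.2) and (5.8), $v_N(t')\le Q(t)+C$ and $v_n(t')\ge Q(t)-C$. By (5.4) there is $\xi\in E_N$ with $|\xi-t|\le C/n\le t$, and then $v_N(\xi)\le Q(t)+C$. Apply (5.3) at the scale $N$ to the points $\xi$ and $0$, with radius $2t$ and $\delta=1/8$. We obtain
$$\tfrac14tq(t/2)\le Q(t/4)-Q(t)\le Ctq(t),$$
as required.

Now let $n=\lceil2q(t/4)\rceil$, which is comparable to $q(t)$. By (5.2) and (5.8), the latter used at each point of the interval, $|v_n-Q|\le C$ on $[t/2,3t/2]$. Since $\Lambda$ commutes with convolution, (B1) and Lemma 2.1 give $|\Lambda_nv_n|\le Cn$. Put $G(h)=Q(t+h)+Q(t-h)-2Q(t)$. Splitting $\Lambda_nv_n(t)$ at $h=t/2$ and using (5.8) for $h>t/2$, we find
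$$\int_{1/n}^{t/2}\frac{G(h)}{h^2}\,dh\le Cn+\int_{t/2}^\infty\frac{2g_t(t)-g_t(t+h)-g_t(t-h)+C}{h^2}\,dh\le Cq(t).$$
In the last step we used $g_t(t)-g_t(t\pm h)\le2tq(t)\log(1+h/t)$.

For $h\le t/2$ we have $G'(h)=q(t-h)-q(t+h)\ge0$ a.e., and $0\le G(h)\le hq(t/2)$. An integration by parts gives $\int_{1/n}^{t/2}G'(h)\,dh/h\le Cq(t)$. Since $1/n\le1/q(t)$, this proves (1.4). \qed

\begin{thebibliography}{99}
\bibitem{Ba} A. D. Baranov, Differentiation in de Branges spaces and embedding theorems, J. Math. Sci. 101 (2000), 2881--2913.
\bibitem{Be} R. Berman, Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$, Indiana Univ. Math. J. 58 (2009), 1921--1946.
\bibitem{BT} A. Bondarenko and S. Tikhonov, Bernstein inequalities with nondoubling weights, J. Eur. Math. Soc. 19 (2017), 67--106; arXiv:1308.5818.
\bibitem{E} T. Erd\'elyi, Notes on inequalities with doubling weights, J. Approx. Theory 100 (1999), 60--72.
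\bibitem{H} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, Amsterdam, 1990.
\bibitem{LL} E. Levin and D. S. Lubinsky, Orthogonal Polynomials for Exponential Weights, Springer, New York, 2001.
\bibitem{LS} Yu. I. Lyubarskii and K. Seip, Weighted Paley--Wiener spaces, J. Amer. Math. Soc. 15 (2002), 979--1006.
\bibitem{MT} G. Mastroianni and V. Totik, Weighted polynomial inequalities with doubling and $A_\infty$ weights, Constr. Approx. 16 (2000), 37--71.
\bibitem{R} T. Ransford, Potential Theory in the Complex Plane, Cambridge Univ. Press, Cambridge, 1995.
\bibitem{ST} E. B. Saff and V. Totik, Logarithmic Potentials with External Fields, Springer, Berlin, 1997.
\bibitem{T} L. Tang, Weighted norm inequalities for pseudo-differential operators with smooth symbols and their commutators, J. Funct. Anal. 262 (2012), 1603--1629.
\end{thebibliography}

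\end{document}
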